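\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{lem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Db}{\overline{D}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\la}{\langle}
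\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Purity via complete intersections]{Zariski-Nagata purity for reciprocity sheaves\\ via complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Zariski-Nagata purity theorem of R\"ulling and Saito for reciprocity sheaves,
including the description of the modulus by the reciprocity pairing. The main step is a moving lemma:
the modulus of a section can be tested on generic complete intersection curves, and these meet a divisor
only above its generic points. The argument applies to every effective Cartier divisor on a smooth projective
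scheme, and it gives the cut-by-curves criterion and its higher versions without resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note derives the main theorem of \cite{RS-I} from a specialization argument in a linear system.
Along the way the normal crossing hypothesis disappears.

\begin{para}\label{intro:F}
Let $k$ be a perfect field, $X$ a smooth $k$-scheme, $D$ an effective Cartier divisor on $X$, and $U=X\setminus D$.
The ramification of a class in $H^1(U_{\text{\'et}},\Q/\Z)$ can be bounded by $D$ either on all curves mapping to $X$,
or at the generic points of $D$. If $|D|$ has simple normal crossings, the theory of Kato and Matsuda shows that the two
conditions agree, see \cite[Corollary 2.8]{KeS}.

Both conditions make sense for a reciprocity sheaf $F$ in the sense of Kahn, Saito, and Yamazaki.
The first defines the group $\tF(X,D)\subset F(U)$ of sections with modulus $D$, see section \ref{sec:prelim}.
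The second defines
\[F_\gen(X,D)=\{a\in F(U)\mid a\in \tF(\Spec \sO^h_{X,\eta},D)\text{ for all generic points }\eta\text{ of }D\}.\]
\end{para}

\begin{para}\label{intro:V}
A third condition comes from class field theory. Assume that $X$ has pure dimension $d\ge 1$, and let $K$ be a function
field over $k$. A zero-cycle $z\in Z_0(U_K)$ is a finite correspondence from $\Spec K$ to $U$, and for $a\in F(U)$ we put
\[(a,z)=z^*a\in F(K).\]
Let $K^M_r$ be the improved Milnor $K$-sheaf of \cite{Kerz}. On $X_K$ consider the Nisnevich sheaves
\[V_1=\Ker(\sO_{X_K}^\times\to \sO_{D_K}^\times),\qquad
V_d=V_{d,X_K|D_K}=\Img(V_1\otimes_\Z K^M_{d-1}\to K^M_d).\]
For a closed point $x\in U_K$, the Gersten resolution \cite[Proposition 10(8)]{Kerz} provides a generator $\theta_x$ of
$H^d_x(X_K,V_d)=H^d_x(U_K,K^M_d)\cong\Z$. Forgetting supports we get
\[\theta: Z_0(U_K)\to H^d(X_K,V_d),\quad x\mapsto \theta_x.\]
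\end{para}

\begin{thm}\label{thm:ZNP}
Let $F$ be a reciprocity sheaf, $X$ a smooth projective $k$-scheme of pure dimension $d\ge1$, and $D$ any effective
Cartier divisor on $X$. For $a\in F(X\setminus D)$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{ZNP1} $a\in\tF(X,D)$;
\item\label{ZNP2} $a\in F_\gen(X,D)$;
\item\label{ZNP3} for every function field $K$ over $k$, the map $(a,-):Z_0(U_K)\to F(K)$ factors through
$\theta:Z_0(U_K)\to H^d(X_K,V_d)$.
\end{enumerate}
\end{thm}

Recall from \cite{RS}, \cite{RS-I} that $F$ has \emph{level $n$} if, for $S$ smooth, a section of $F(\A^1\times S)$ lies in
$F(S)$ as soon as its restriction to $\A^1\times z$ lies in $F(z)$ for every point $z\in S$ whose closure has dimension
$\le n-1$.

\begin{thm}\label{thm:cut}
Let $F$ be a reciprocity sheaf, $X$ an open subscheme of a smooth projective $k$-scheme, and $D$ an effective Cartier divisor
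on $X$. Then $\tF(X,D)=F_\gen(X,D)$.

If $F$ has level $n$, then $a\in F(X\setminus D)$ lies in this group if and only if $\rho^*a\in F_\gen(Z,\rho^*D)$ for all
$\rho:Z\to X$ such that $Z$ is smooth quasi-projective of dimension $\le n$ and $\rho^*D$ is a divisor with simple normal
crossing support.
\end{thm}

For divisors with simple normal crossing support these results are due to R\"ulling and Saito, see Theorems 1.6, 6.8
and 1.4 of \cite{RS-I}; the last of these assumes resolution of singularities in dimension $\le n$.
The equality $\tF=F_\gen$ had been obtained by Saito for $|D|$ smooth \cite[Corollary 8.6]{Sai20} and for $D$ a reduced
simple normal crossing divisor \cite{Sai23}. The further characterizations of $\tF(X,D)$ in \cite{RS-II} and \cite{RS-III}
build on \cite{RS-I}. For characters over a finite field, Gupta and Krishna allow an arbitrary divisor
\cite[Theorem 1.4]{GK}; they combine a moving lemma for zero-cycles with modulus with the theory of Kato and Matsuda.

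\begin{para}
In \cite{RS-I} the implication \ref{ZNP2}$\Rightarrow$\ref{ZNP1} passes through \ref{ZNP3}. That route requires a
pushforward with compact supports, Par\v{s}in chains, good compactifications of relative curves, and the cycle map of
\cite{RS-cyc}. None of these is used here. (In return, \cite[Proposition 6.7]{RS-I} gives a pairing on singular schemes
as well, which we do not consider.)

The plan is as follows. We must show that $a$ kills $\div(f)$, for $f$ a function on a curve with $f\equiv1$ mod $D$.
After replacing $X$ by $X\times\P^r$, this cycle is, up to terms which $a$ kills anyway, the difference of two
zero-dimensional complete intersections whose equations agree on $D$. Such pairs of equations form an affine space.
A section of $F$ vanishes if it vanishes generically, so it is enough to treat the generic pair. The curves which then
occur meet $D$ only above its generic points, and there \ref{ZNP2} applies. This is done in section \ref{sec:moving},
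and it proves \ref{ZNP2}$\Rightarrow$\ref{ZNP1} without cohomology or $K$-theory.
The same curves have regular image along $D$, which makes \ref{ZNP3}$\Rightarrow$\ref{ZNP1} a short computation.

For \ref{ZNP1}$\Rightarrow$\ref{ZNP3} we keep an idea of \cite{RS-I}: multiply $a$ with Milnor symbols, control the
product by a formula of Brylinski-Kato type, and apply the pushforward of \cite{BRS}. The formula we need also follows
from the statement on complete intersections. It holds in every codimension, so multiplication by $a$ is a map of
sheaves on all of $X_K$, and the ordinary projective pushforward suffices.

The geometric devices have well-known precedents. Summing a section over a moving complete intersection is the Abel
transform, see \cite{Gri}. Embedding a curve in $X\times\P^r$, completing a curve to a complete intersection, and extending
a function by $1$ to the residual curve are familiar from the study of zero-cycles on singular varieties by Levine and
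others, see \cite{BK} and its references. Splitting a finite correspondence into a graph and a part which avoids the
divisor goes back to \cite{Voe}, and is used for relative curves in \cite{Sai20}.
\end{para}

\begin{nota}
Throughout, $k$ is a perfect field and $F$ is a reciprocity sheaf over $k$. A function field is a finitely generated
extension of $k$. Cohomology is Nisnevich cohomology. We write $I_Z$ for the ideal sheaf of a closed subscheme $Z$,
and $Z(h)$ for the zero scheme of a tuple $h$ of sections of line bundles.
\end{nota}

\section{Preliminaries}\label{sec:prelim}

\begin{para}\label{para:RSC}
We use the language of \cite{KMSY} and \cite{KSY2}. A \emph{modulus pair} $(X,D)$ consists of a separated $k$-scheme of
finite type and an effective Cartier divisor with smooth complement $U$. A finite correspondence from $X'\setminus D'$ to $U$
is \emph{admissible} from $(X',D')$ to $(X,D)$ if, for each of its components, the normalization of the closure in
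$X'\times X$ is proper over $X'$ and $D'\ge D$ holds on it. For $X$ proper, $h_0(X,D)$ is the quotient of the presheaf with
transfers represented by $U$ in which the fibers over $0$ and $1$ of every admissible correspondence
$(\P^1_S,\infty)\to(X,D)$ are identified. The group $\tF(X,D)$ consists of the $a\in F(U)$ which factor through $h_0(X,D)$.
For general $X$ one takes the union over the compactifications of $(X,D)$. A \emph{reciprocity sheaf} is a Nisnevich sheaf
with transfers each of whose sections lies in $\tF(X,D)$ for some proper pair. Both $F$ and $\tF$ extend by colimits to
fields, regular local rings, and regular quasi-projective schemes over function fields \cite[\S2, 3.7]{RS}.

We need the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For $S$ smooth and connected, $F(S)\to F(k(S))$ is injective \cite[Theorem 3.1]{Sai20}; see also
\cite[Theorem 6]{KSY1}.
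\item\label{P2} $\tF$ is contravariant for admissible correspondences, it defines a Nisnevich sheaf on every modulus pair,
and $\tF(\P^1_S,\infty)=\tF(S,\emptyset)=F(S)$; see \cite[Proposition 2.3.7]{KSY2} and \cite[\S1]{MS}.
\item\label{P3} If $X$ is proper, every $a\in F(U)$ lies in $\tF(X,ND)$ for some $N\ge1$. Indeed, if $a\in\tF(X',D')$ with
$X'$ proper, then the identity of $U$ is admissible from $(X,ND)$ to $(X',D')$ for large $N$.
\end{enumerate}
\end{para}

\begin{defn}\label{defn:rel}
Let $(X,D)$ be a proper modulus pair. A \emph{relation} for $(X,D)$ over a function field $K$ is a triple $(C,\gamma,f)$,
where $C$ is an integral regular projective curve over $K$, $\gamma:C\to X$ is a $k$-morphism with image not in $D$, and
$f\in K(C)^\times$ lies in $1+I_D\sO_{C,c}$ for all $c\in\gamma^{-1}(D)$. We say that $a\in F(U)$ \emph{kills} the relation if
$(a,\gamma_*\div f)=0$, where $\gamma_*$ is the pushforward along $C\to X_K$.
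\end{defn}

\begin{lem}\label{lem:curve}
Let $(X,D)$ be a proper modulus pair and $a\in F(U)$.
\begin{enumerate}[label=(\arabic*)]
\item\label{curve1} Let $(C,\gamma,f)$ be a relation with $\gamma^*a\in F_\gen(C,\gamma^*D)$. Then $a$ kills it.
More precisely, if $f:C\to\P^1_K$ is not constant, then the transfer $f_*\gamma^*a\in F(\P^1_K\setminus\{1\})$ lies in $F(K)$.
\item\label{curve2} We have $a\in\tF(X,D)$ if and only if $a$ kills all relations.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{curve1}. We may assume that $f$ is not constant. By the sheaf property in \ref{P2} we have
$\gamma^*a\in\tF(C,\gamma^*D)$. The transposed graph of $f$ is admissible from $(\P^1_K,1)$ to $(C,\gamma^*D)$, whence
$f_*\gamma^*a\in\tF(\P^1_K,1)=F(K)$. The difference of the values of this section at $0$ and $\infty$ is
$(a,\gamma_*\div f)$.

\ref{curve2}. Necessity follows from \ref{curve1}. By \cite[Theorem 3.3]{BS}, $h_0(X,D)(K)$ is the Chow group with modulus
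$\CH_0(X_K|D_K)$, which is the quotient of $Z_0(U_K)$ by cycles of the form $\gamma_*\div f$.
Together with \ref{P1} this gives sufficiency.
\end{proof}

\section{Complete intersections and a moving lemma}\label{sec:moving}
In this section $X$ is smooth and projective over $k$ of pure dimension $d\ge1$, $D$ is an effective Cartier divisor on $X$,
and $a\in F(U)$, where $U=X\setminus D$.

\begin{defn}\label{defn:gp}
A relation $(C,\gamma,f)$ over $K$ is \emph{in general position} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\gamma:C\to X$ sends every point of $\gamma^{-1}(D)$ to a generic point of $D$;
\item\label{G2} the reduced image of $C$ in $X_K$ is regular at its points on $D_K$.
\end{enumerate}
\end{defn}
Note that \ref{G1} refers to $X$ and not to $X_K$; it can hold because $K$ may be large.
Condition \ref{G2} is needed only for the implication \ref{ZNP3}$\Rightarrow$\ref{ZNP1} of Theorem \ref{thm:ZNP}.

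\begin{para}\label{para:ci}
For $r\ge0$ set $Y=X\times\P^r$, $E=D\times\P^r$ and $n=d+r$, and fix a very ample sheaf $\sO(1)$ on $Y$.
The pullback of $a$ to $Y\setminus E$ is again denoted by $a$. Given $m_1,\ldots,m_n\ge1$, put
\[H=\bigoplus_{i=1}^nH^0(Y,\sO(m_i)).\]
For a field $K\supset k$, we call $h\in H\otimes_kK$ \emph{good} if $Z(h)\subset Y_K$ is finite and does not meet $E_K$.
In this case $(a,[Z(h)])\in F(K)$ is defined. As $Y$ is proper, being good is an open condition on $h$.
\end{para}

\begin{prop}\label{prop:Abel}
Assume that $a$ kills all relations in general position. If $h,h'\in H\otimes_kK$ are good and have the same restriction
to $E_K$, then
\[(a,[Z(h)])=(a,[Z(h')]).\]
\end{prop}
\begin{proof}
View the vector space $P=\{(h,h')\in H\oplus H\mid h_{|E}=h'_{|E}\}$ as an affine space over $k$, and let $S\subset P$ be the
open subscheme on which both tuples are good. It is not empty by assumption. The universal zero schemes
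$\sZ,\sZ'\subset S\times(Y\setminus E)$ are finite over $S$, and they are flat because they are relative complete intersections.
Thus they define finite correspondences, and the difference of the two sides is the value of
$[\sZ]^*a-[\sZ']^*a\in F(S)$ at the point $(h,h')\in S(K)$. By \ref{P1} we may therefore assume that $K=k(P)$ and that
$(h,h')$ is the generic point of $P$.

We now change one equation at a time. For $0\le i\le n$ set
\[h^{(i)}=(h'_1,\ldots,h'_i,h_{i+1},\ldots,h_n).\]
The linear map $P\to H$, $(h,h')\mapsto h^{(i)}$, is surjective, so $h^{(i)}$ lies over the generic point of $H$ and is good.
Fix $i\ge1$, let $g$ consist of the entries of $h^{(i)}$ other than the $i$th, and put $C=Z(g)\subset Y_K$.
Since the $\sO(m_l)$ are globally generated, the zero scheme of $g$ in $Y\times P$ is a vector bundle over $Y$, of total
dimension $\dim P+1$. Its generic fiber over $P$ is $C$. Hence $C$ is a regular curve and $C\to X$ is flat.
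As $h^{(i-1)}$ and $h^{(i)}$ are good and $h_i'-h_i$ vanishes on $E_K$, the function $f=h_i'/h_i$ defines a relation on each
component of $C$, and
\[[Z(h^{(i)})]-[Z(h^{(i-1)})]=\div_C(f).\]
It remains to see that these relations are in general position.

By flatness, points of $C$ map to points of codimension $\le1$ in $X$. This gives \ref{G1}.
Condition \ref{G2} is automatic for $d=1$, so let $d\ge2$. The subschemes of length two in the geometric fibers of $E\to D$
are parametrized by $D\times\Hilb^2(\P^r)$, which has dimension at most $d-1+2r$. By very ampleness, the condition that $Z(g)$
contain a given one is linear of codimension $2(n-1)>d-1+2r$ in $P$. Hence the generic curve $C$ contains none of them.
So each geometric fiber of the proper map $C\to X_K$ over $D_K$ is empty or a reduced point. By Nakayama's lemma this map
is a closed immersion over a neighborhood of $D_K$, which gives \ref{G2}.
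\end{proof}

To produce complete intersections we use the following elementary lemma.

\begin{lem}\label{lem:general}
Let $W$ be a projective scheme over an infinite field $\kappa$, let $Z\subset W$ be a closed subscheme, and let
$\Lambda\subset H^0(W,I_Z(m))$ be a subspace generating $I_Z(m)$. Each of the following holds for all $g$ in a dense open
subset of $\Lambda^s$:
\begin{enumerate}[label=(\arabic*)]
\item $g$ generates $I_Z(m)$ at $z$, where $z$ is a given closed point at which $I_Z$ can be generated by $s$ elements;
\item $\dim(Z(g)\cap T)\le\dim T-s$, where $T\subset W\setminus Z$ is a given locally closed subset.
(A negative bound means that the intersection is empty.)
\end{enumerate}
\end{lem}
\begin{proof}
The first condition is open, and it can be met because $\Lambda$ spans $I_Z(m)\otimes\kappa(z)$ over $\kappa(z)$.
For the second, $\{(t,g)\mid g(t)=0\}\subset T\times\Lambda^s$ is a vector bundle over $T$ of rank $\dim\Lambda^s-s$.
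So its general fiber over $\Lambda^s$ has dimension $\le\dim T-s$.
\end{proof}

The next theorem is the main result of this section.

\begin{thm}\label{thm:moving}
If $a$ kills all relations in general position, then $a\in\tF(X,D)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:curve}\ref{curve2} we have to show that $a$ kills an arbitrary relation $(C,\gamma,f)$ over $K$.
By \ref{P1} the map $F(K)\to F(\A^1_K)\to F(K(t))$ is injective, so we may assume that $K$ is infinite.
By \ref{P3} we can fix $N\ge1$ with $a\in\tF(X,ND)$. Choose an embedding $C\subset\P^r_K$. Together with $\gamma$ it makes
$C$ a closed subscheme of $Y_K$, in the notation of \ref{para:ci}. We write $Y$, $E$ for $Y_K$, $E_K$.

Since $C$ and $Y$ are regular, $I_C$ is locally generated by $n-1$ elements. For large $m$, Lemma \ref{lem:general},
applied with $T=Y\setminus C$ and $T=E\setminus C$, gives $g\in H^0(Y,I_C(m))^{n-1}$ such that
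\begin{itemize}
\item $Q=Z(g)$ has dimension one and $Q\cap E$ is finite;
\item $Q=C$ in a neighborhood of $C\cap E$ and of the generic point of $C$.
\end{itemize}
Write $[Q]=[C]+\sum_ie_i[C_i]$. The curves $C_i$ do not meet $C\cap E$.

Let $\Sigma$ be the disjoint union of the finite scheme $Q\cap NE$ and a finite set of closed points outside $E$ which meets
every component of $Q$. Then $C\cap NE$ is open and closed in $\Sigma$. Define $\varphi\in\sO(\Sigma)^\times$ to be $f$ on
$C\cap NE$ and $1$ elsewhere, so that $\varphi-1\in I_E\sO_\Sigma$. For large $m'$, Serre vanishing yields
$s\in H^0(Y,\sO(m'))$ without zeros on $\Sigma$, and $\sigma\in H^0(Y,I_E(m'))$ with
$\sigma_{|\Sigma}=(\varphi-1)s_{|\Sigma}$. Set $s'=s+\sigma$. Then
\[s'_{|E}=s_{|E}\quad\text{and}\quad s'_{|\Sigma}=\varphi\, s_{|\Sigma}.\]
In particular $(g,s)$ and $(g,s')$ are good. Put $\psi=s'/s$. The complete intersection $Q$ has no embedded points, so
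Proposition \ref{prop:Abel} and \cite[Lemma 1.7.2]{Ful} give
\[0=(a,[Z(g,s')]-[Z(g,s)])=(a,\div_C f)+(a,\div_C(\psi/f))+\sum_ie_i\,(a,\div_{C_i}\psi).\]
By the choice of $\varphi$, the function $\psi/f$ on $C$ and the function $\psi$ on the normalization of each $C_i$ are
congruent to $1$ modulo $NE$. They define relations for $(X,ND)$, and $a$ kills these. Hence $(a,\div_Cf)=0$.
\end{proof}

\section{A Brylinski-Kato formula and the reciprocity pairing}\label{sec:pairing}
In this section $(X,D)$ is as in section \ref{sec:moving}. Its results are used only for the implication
\ref{ZNP1}$\Rightarrow$\ref{ZNP3} of Theorem \ref{thm:ZNP}.

For simple normal crossing support, the next proposition is a form of the inclusion $\tF\subset F^{\rm AS}$ proved in
\cite[\S2]{RS-III}; compare also \cite[Corollary 3.3]{RS-I}. We deduce it from Proposition \ref{prop:Abel}.

\begin{prop}\label{prop:BK}
Let $a\in\tF(X,D)$. Let $R$ be the henselization of a local ring of a smooth $k$-scheme and $L$ its fraction field.
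Let $\varphi_0,\varphi_1:\Spec R\to X$ be $k$-morphisms which pull $D$ back to the same effective Cartier divisor and which
agree on this divisor. Then $\varphi_1^*a-\varphi_0^*a\in F(L)$ lies in $F(R)$.
\end{prop}
\begin{proof}
Let $\kappa$ be the residue field of $R$, and suppose first that it is infinite. We may assume that the divisor on $\Spec R$
is not empty. Let $\Gamma_i\subset X_R$ be the graph of $\varphi_i$ and $I_i$ its ideal, and let $J$ be the ideal of $D_R$.
The hypothesis says that $\Gamma_0\cap D_R=\Gamma_1\cap D_R$, i.e., $I_0+J=I_1+J$. So both graphs have the same special fiber
$x\in D(\kappa)$, and the coherent sheaf
\[\sM=\{(s_0,s_1)\in I_0\oplus I_1\mid s_0-s_1\in J\}\]
surjects onto $I_0$ and onto $I_1$. Choose $m\ge1$ such that $\sM(m)$ is generated by $\Lambda=H^0(X_R,\sM(m))$.
Under either projection, the image of $\Lambda\otimes_R\kappa$ in $H^0(X_\kappa,\sO(m))$ generates $I_x(m)$.
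Take a general element of $(\Lambda\otimes_R\kappa)^d$ and lift it to $\Lambda^d$. This gives two $d$-tuples $h_0$, $h_1$
which agree on $D_R$, with $h_i$ vanishing on $\Gamma_i$. By Lemma \ref{lem:general}, the special fiber of each $Z(h_i)$ is
the disjoint union of the reduced point $x$ and a finite scheme which avoids $D_\kappa$.

Hence $Z(h_i)$ is finite over $R$, and it is flat as a relative complete intersection. Since $R$ is henselian, it is a disjoint
union of local schemes. The one through $x$ has degree one and contains $\Gamma_i$, and the others avoid $D_R$. Thus
\[Z(h_i)=\Gamma_i\sqcup T_i,\quad\text{with } T_i\subset U_R\text{ finite and flat over }R.\]
Over $L$ both tuples are good. Proposition \ref{prop:Abel} with $r=0$ now gives
\[\varphi_1^*a-\varphi_0^*a=[T_0]^*a-[T_1]^*a\in F(R).\]

If $\kappa$ is finite, let $\ell$ be a prime and run the same argument over the union of the finite \'etale local
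$R$-algebras of $\ell$-power degree. It shows that $\delta=\varphi_1^*a-\varphi_0^*a$ lies in $F(R')$ for one such algebra
$R'$. By transfer, $[R':R]\,\delta\in F(R)$. Using two different primes we get $\delta\in F(R)$.
\end{proof}

\begin{para}\label{para:twist}
We recall the twists of \cite[\S5]{RSY}. The reciprocity sheaf $F\la1\ra$ is the Nisnevich sheafification of
$h_0(\tF\otimes\widetilde{\G}_m)$, where $\otimes$ is the tensor product of modulus presheaves, and $F\la n\ra$ is obtained
by iteration. There are products
\[F\otimes_\Z K^M_n\to F\la n\ra,\quad a\otimes\beta\mapsto a\cdot\beta,\]
which are compatible with pullback and satisfy $a\cdot(\{u\}\beta)=(a\cdot u)\cdot\beta$ for a unit $u$, see
\cite[Proposition 9.3]{BRS}. The coordinate $t$ lies in $\widetilde{\G}_m(\P^1,0+\infty)$. So for $a\in\tF(X,D)$, the element
$a\otimes t$ is a section of $\tF\otimes\widetilde{\G}_m$ over the product of the two pairs, and applying $h_0$ gives
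\begin{equation}\label{eq:at}
a\cdot t\in\widetilde{F\la1\ra}\big(X\times\P^1,\ D\times\P^1+X\times(0+\infty)\big).
\end{equation}

Let $K$ be a function field. The projective pushforward of \cite[9.5]{BRS} commutes with restriction to open subsets
of the base. In the limit over smooth models of $K$ it gives a map
\[\tr:H^d(X_K,F\la d\ra)\to F(K),\]
and for a closed point $i:x\to X_K$ a Gysin map $i_*:F(x)\to H^d_x(X_K,F\la d\ra)$. We use three of its
properties.\footnote{Results of \cite{BRS} are numbered as they are quoted in \cite{RS-I}, where the same three
properties enter Lemma 6.6.}
If $a$ is a section of $F$ near $x$, then $i_*(a_{|x})=a\cdot\theta_x$ \cite[Theorem 7.11]{BRS}.
The composite $\tr\circ\, i_*$ is the pushforward along $x\to\Spec K$ \cite[Theorem 9.7]{BRS}.
The latter is the transfer \cite[Proposition 8.10(3)]{BRS}. Hence
\begin{equation}\label{eq:tr}
\tr(a\cdot\theta_x)=(a,x)\quad\text{for } a\in F(U)\text{ and closed points }x\in U_K.
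\end{equation}
No modulus is involved in the construction of $\tr$ or in this formula.
\end{para}

\begin{prop}\label{prop:pairing}
Let $a\in\tF(X,D)$ and let $K$ be a function field. Multiplication by $a$ on $U_K$ extends to a morphism
$\mu_a:V_d\to F\la d\ra$ of Nisnevich sheaves on $X_K$, and the composite
\[Z_0(U_K)\xrightarrow{\theta}H^d(X_K,V_d)\xrightarrow{\mu_a}H^d(X_K,F\la d\ra)\xrightarrow{\tr}F(K)\]
is equal to $(a,-)$.
\end{prop}
\begin{proof}
Let $j:U_K\to X_K$ be the inclusion. Multiplication by $a$ maps $V_d$ to $j_*F\la d\ra_{U_K}$, which contains
$F\la d\ra_{X_K}$ as a subsheaf by \ref{P1}. We check on stalks that the image lies in this subsheaf.
Let $R$ be a henselian local ring of an \'etale $X_K$-scheme and $p:\Spec R\to X$ the natural map.
The stalk of $V_d$ is generated by the elements $\{u\}\beta$ with $u\in R^\times$, $u\equiv1$ mod $I_DR$, and
$\beta\in K^M_{d-1}(R)$. So it suffices to show $a\cdot u\in F\la1\ra(R)$. This is Proposition \ref{prop:BK} for the section
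$a\cdot t$ of \eqref{eq:at} and the two maps
\[\varphi_0=(p,1),\quad \varphi_1=(p,u):\ \Spec R\to X\times\P^1.\]
Thus $\mu_a$ exists. The second assertion is \eqref{eq:tr}.
\end{proof}

\section{Zariski-Nagata purity}\label{sec:ZNP}
In this section $(X,D)$ is as in Theorem \ref{thm:ZNP}. By Theorem \ref{thm:moving}, only the following easy case of the
cycle map of \cite{RS-cyc} is needed; compare \cite[\S2]{KaS}.

\begin{lem}\label{lem:cycle}
If a relation $(C,\gamma,f)$ over $K$ satisfies \ref{G2}, then $\theta(\gamma_*\div f)=0$.
\end{lem}
\begin{proof}
If the image of $C$ in $X_K$ is a point, then $\gamma_*\div f=0$. Otherwise it is an integral curve $Z$, with generic point
$\xi\in U_K$, and $\gamma_*\div f=\div_Z(g)$ for $g=\Nm_{K(C)/K(Z)}f$. By \ref{G2} the finite map $C\to Z$ is flat over each
$x\in Z\cap D_K$, so $g\in1+I_D\sO_{Z,x}$. Consider the localization sequence
\[H^{d-1}_\xi(X_K,V_d)\xrightarrow{(\partial_x)}\bigoplus_{x\in Z\text{ closed}}H^d_x(X_K,V_d)\to H^d_Z(X_K,V_d).\]
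The Gersten resolution identifies the first group with $K(Z)^\times$ in such a way that
$\partial_xg=\operatorname{ord}_x(g)\,\theta_x$ for $x\in U_K$. It therefore suffices to prove $\partial_xg=0$ for
$x\in Z\cap D_K$.

Lift $g$ to a section $u$ of $V_1$ on an open neighborhood $W\subset X_K$ of $x$. The Gersten resolution gives a class
$[Z]\in H^{d-1}_{Z\cap W}(W,K^M_{d-1})$. Multiplication by $u$ is a map $K^M_{d-1}\to V_d$ on $W$. It sends $[Z]$ to a class in
$H^{d-1}_{Z\cap W}(W,V_d)$ whose restriction to $\xi$ is $g^{\pm1}$. So $g$ extends across $x$, and $\partial_xg=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZNP}]
Condition \ref{ZNP1} implies \ref{ZNP2} by functoriality, and it implies \ref{ZNP3} by Proposition \ref{prop:pairing}.
For the two converses it suffices, by Theorem \ref{thm:moving}, to show that $a$ kills a relation $(C,\gamma,f)$ in general
position.

Assume \ref{ZNP2}. By \ref{G1}, each $c\in\gamma^{-1}(D)$ maps to a generic point $\eta$ of $D$. Pulling back along
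$\sO^h_{X,\eta}\to\sO^h_{C,c}$ we find $\gamma^*a\in F_\gen(C,\gamma^*D)$, and Lemma \ref{lem:curve}\ref{curve1} applies.
If instead \ref{ZNP3} holds, then $a$ kills the relation by Lemma \ref{lem:cycle}.
\end{proof}

\begin{rmk}
Condition \ref{ZNP3} is stated as in \cite[Theorem 1.6]{RS-I}. In \cite[Theorem 6.8]{RS-I} the map $(a,-)$ is first extended
to $H^d(X_K,j_!K^M_{d,U_K})$, and this extension is required to factor through $H^d(X_K,V_d)$. For smooth $X$ the extension
is multiplication by $a$ followed by
\[H^d(X_K,j_!F\la d\ra_{U_K})\to H^d(X_K,F\la d\ra)\xrightarrow{\tr}F(K).\]
It thus factors through the map $\tr\circ\,\mu_a$ of Proposition \ref{prop:pairing}. So this variant follows from \ref{ZNP1}
and implies \ref{ZNP3}.
\end{rmk}

\section{An application to cut-by-curves criteria}
In this section we prove Theorem \ref{thm:cut}. The level is used as in \cite[\S4]{RS}, and condition \ref{G1} takes
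the place of resolution of singularities.

\begin{proof}[Proof of Theorem \ref{thm:cut}]
By functoriality, a section of $\tF(X,D)$ lies in $F_\gen(X,D)$ and satisfies the condition on the maps $\rho$.
The converses are local on $X$ by \ref{P2}. We may therefore assume $X=\Xb\setminus B$, with $\Xb$ smooth, projective and
connected, and $B$ an effective Cartier divisor. Let $\Db$ be the closure of $D$; it has no component in common with $B$.
Given $a\in F(U)$, choose $N\ge1$ with $a\in\tF(\Xb,N(\Db+B))$, and set $E=\Db+NB$. It suffices to show $a\in\tF(\Xb,E)$.

If $a\in F_\gen(X,D)$, then $a\in F_\gen(\Xb,E)$ by the choice of $N$, and Theorem \ref{thm:ZNP} applies.

Now assume that $F$ has level $n$ and that $a$ satisfies the condition on the maps $\rho$. By Theorem \ref{thm:moving} we
have to show that $a$ kills a relation $(C,\gamma,f)$ for $(\Xb,E)$ in general position, and we may assume that $f$ is not
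constant. By \ref{G1}, $\gamma(C)$ avoids $\Db\cap B$. Over a small enough smooth model $S$ of $K$, the relation spreads out
to an admissible correspondence $\Gamma:(\P^1_S,1)\to(\Xb,E)$ whose closure still avoids $\Db\cap B$. It is enough to prove
that $\Gamma^*a\in F((\P^1\setminus\{1\})\times S)$ lies in $F(S)$, since then its values at $0$ and $\infty$ agree.
As $F$ has level $n$, this can be checked over the points $z\in S$ whose closure has dimension $\le n-1$.

The restriction of $\Gamma$ to such a point is admissible. Its components therefore define relations $(C',\gamma',f')$ for
$(\Xb,E)$ over $k(z)$, with $\gamma'(C')$ disjoint from $\Db\cap B$, and the restriction of $\Gamma^*a$ is a linear combination
of the sections $f'_*\gamma'^*a$. By Lemma \ref{lem:curve}\ref{curve1} it remains to verify
$\gamma'^*a\in F_\gen(C',\gamma'^*E)$. Let $c\in\gamma'^{-1}(E)$.

If $\gamma'(c)\in B$, then $E=N(\Db+B)$ near $\gamma'(c)$, and the condition at $c$ holds by the choice of $N$.
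Otherwise $\gamma'(c)\in D$. The field of functions of $C'$ has transcendence degree $\le n$ over the perfect field $k$.
So $\sO_{C',c}$ is the local ring at a point of codimension one of a smooth affine $k$-scheme $Z$ of dimension $\le n$.
After shrinking $Z$ around this point, $\gamma'$ extends to a map $\rho:Z\to X$ such that $\rho^*D$ has smooth support.
The condition at $c$ now holds by assumption.
\end{proof}

\end{document}
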